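\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CTP}{\textsc{CutTreePair}}
\newcommand{\DFS}{\mathrm{DFS}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calT}{\mathcal{T}}

\title{Weak Low-Degree Steiner Forest Decomposition\\
via a Single Depth-First Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph with a set $U$ of terminals. A \emph{weak low-degree Steiner
forest decomposition} consists of a set $X$ of at most $|U|/2$ vertices and a
bounded-degree forest $T\subseteq G$ such that terminals connected in $G-X$ are
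also connected in $T$. Bhattacharya, Farokhnejad, Saranurak, and Wang
\cite{BFSW26} recently computed one of degree $4$ in $O((m+n)\alpha(n))$ time,
and derived a near-optimal connectivity oracle under vertex failures.

We give a half-page proof of their decomposition theorem, with the running time
improved to $O(m+n)$. The algorithm is one depth-first search in which a vertex
stops exploring once three of its branches have found terminals.
\end{abstract}

\section{Introduction}

A tree of small degree falls into few pieces when a few of its vertices fail, so
a connectivity oracle can afford to reconnect the pieces one by one. Some graphs,
such as stars, have no such tree through their terminals. The remedy is to set
aside a small number of vertices and deal with them separately.

\paragraph{Low-Degree Steiner Forest Decomposition.}
Given $G=(V,E)$ and $U\subseteq V$, we seek a set $X\subseteq V$ with
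$|X|\le|U|/2$ and a low-degree forest $T\subseteq G$ such that the terminals of
each component of $G-X$ lie in a single tree of $T$. The original notion also
requires $T$ to avoid $X$. Without this requirement, the decomposition is called
\emph{weak}.

\paragraph{History.}
The decomposition is due to Duan and Pettie \cite{DP20}, who built it on the local
search of F\"urer and Raghavachari \cite{FR94}. Long and Saranurak \cite{LS22} and
Long and Wang \cite{LW24} reached almost-linear time through cut-matching games,
at the price of a larger degree; see Table~\ref{tab:decomp}. Bhattacharya,
Farokhnejad, Saranurak, and Wang \cite{BFSW26} introduced the weak version, showed
that it suffices for connectivity oracles, and obtained degree $4$ in
$O((m+n)\alpha(n))$ time.

Their algorithm begins with one tree per terminal and greedily merges trees along
paths whose endpoints have degree below $4$. This rule is easy to analyze, and most
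of their proof goes into making it fast. The implementation runs many interrupted
searches while maintaining a disjoint-set union structure, a shrinking active
subgraph, and a list of boundary edges. It then needs a second correctness proof,
by induction over the searches, to show that discarding the searched vertices never
hides a usable path. One may therefore ask:
\begin{center}
\emph{Can the decomposition be read off from a single traversal of the graph?}
\end{center}

\subsection{Our Result}

It can. We prove the decomposition theorem of \cite[Theorem~1.1]{BFSW26} with the
same guarantees and without the inverse-Ackermann factor.

\begin{theorem}[Weak Low-Degree Steiner Forest Decomposition]\label{thm:decomp}
For every graph $G=(V,E)$ and every $U\subseteq V$, the deterministic algorithm
$\CTP(G,U)$ (Algorithm~\ref{alg:main}) runs in $O(m+n)$ time and returns a set
$X\subseteq V$ and a subgraph $T\subseteq G$ such that
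\begin{enumerate}
\item\label{prop:size} $|X|\le |U|/2$; and
\item\label{prop:forest} $T$ is a forest of maximum degree at most $4$, and for
each connected component $C$ of $G-X$, all vertices of $U\cap V(C)$ lie in the
same tree of $T$.
\end{enumerate}
\end{theorem}

The simplification comes from finishing each tree before starting the next. We
grow a tree by depth-first search and keep only the branches that contain
terminals. A vertex that has kept three branches stops exploring and joins $X$.
Since the search is cut short only at vertices of $X$, it exhausts every component
of $G-X$ that it enters. Hence trees never have to be merged, and both the data
structures and the second correctness proof disappear.

Several ingredients are known. Bounding $|X|$ by counting leaves is taken from
\cite{BFSW26}. That a fully explored vertex has no unvisited neighbor is the
standard invariant of depth-first search; see \cite[Section~7]{Kri19} for its use
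in expanders. Friedman and Krivelevich \cite[Section~2.2]{FK21} use a
breadth-first search with a cap on the number of children, which can likewise be
blocked only at its saturated vertices. A cap on all children, however, bounds
$|X|$ in terms of $n$ and not $|U|$. Searching depth-first lets a vertex learn
whether a branch contains a terminal before it opens the next one, so that only
such branches count toward the cap.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
 & Degree & Time & Weak?\\
\hline\hline
\cite{DP20} & $4$ & $O(mn\log n)$ & No\\ \hline
\cite{LS22} & $n^{o(1)}$ & $m^{1+o(1)}$ & No\\ \hline
\cite{LW24} & $O(\log^2 n)$ & $m^{1+o(1)}$ & No\\ \hline
\cite{BFSW26} & $4$ & $O((m+n)\alpha(n))$ & Yes\\ \hline
Theorem~\ref{thm:decomp} & $4$ & $O(m+n)$ & Yes\\ \hline
\end{tabular}
\caption{Algorithms for the decomposition.}\label{tab:decomp}
\end{table}

\subsection{Application to Connectivity Oracles under Vertex Failures}

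A \emph{$d_\star$-vertex-failure connectivity oracle} preprocesses $G$, is updated
with a set $D$ of $d\le d_\star$ failed vertices, and then answers queries asking
whether two vertices are connected in $G-D$. Theorem~\ref{thm:decomp} recovers the
oracle of \cite[Theorem~1.2]{BFSW26}. (In its bounds we assume $n=O(m)$, as
isolated vertices play no role.)

\begin{corollary}\label{cor:oracle}
Every undirected graph has a deterministic $d_\star$-vertex-failure connectivity
oracle that occupies $O(m\log^3 n)$ space, is built in $O(d_\star m\log^3 n)$ time,
is updated in $O(d^2\log^3 n\log^4(d\log n))$ time, and answers a query in $O(d)$
time.
\end{corollary}

The deduction is the one in \cite{BFSW26} and uses the same black box from
\cite{LS22}. We include it in Sections~\ref{sec:hierarchy} and~\ref{sec:oracle}
and claim no novelty for it.

\paragraph{Notation.}
The graph $G=(V,E)$ is undirected, has $n$ vertices and $m$ edges, and is given by
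adjacency lists. We write $V(H)$ and $E(H)$ for the vertices and edges of a
subgraph $H$, and $G-X$ for the subgraph induced by $V\setminus X$.

\section{Weak Low-Degree Steiner Forest Decomposition in Linear Time}

This section contains the entire proof of Theorem~\ref{thm:decomp}. It uses no
outside result.

\subsection{Algorithm Description}

The counter $c(v)$ records the number of children of $v$ in $T$. A \emph{round} is
a call made in line~\ref{line:round}, together with all the calls nested in it.

\begin{algorithm}[H]
\caption{$\CTP(G,U)$}\label{alg:main}
\begin{algorithmic}[1]
\State $V(T)\gets U$ and $E(T)\gets\emptyset$; every $v\in V$ is unvisited and has $c(v)=0$
\For{each $r\in U$}
  \State \textbf{if} $r$ is unvisited \textbf{then} $\DFS(r)$ \label{line:round}
\EndFor
\State \Return $X=\{v\in V: c(v)=3\}$ and $T$
\Statex
\Procedure{DFS}{$v$}
  \State mark $v$ as visited
  \For{each neighbor $w$ of $v$ in $G$}
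    \If{$w$ is unvisited and $c(v)<3$} \label{line:test}
      \State $\DFS(w)$
      \State \textbf{if} $w\in V(T)$ \textbf{then} add $v$ and the edge $\{v,w\}$ to $T$,
             and increase $c(v)$ by $1$ \label{line:add}
    \EndIf
  \EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Correctness}

Each vertex is visited at most once, and each terminal is visited. Every edge of
$T$ joins a vertex to its caller, so $T$ is a subgraph of the forest of recursive
calls. A vertex $v$ has at most one parent and $c(v)\le3$ children in $T$. Thus
$T$ is a forest of maximum degree at most $4$.

\medskip\noindent
\textbf{Property~\ref{prop:size}.}
A non-terminal enters $T$ only by gaining a child. So, for $v\in V(T)$, the number
$c(v)-1$ equals $2$ if $v\in X$, and it is negative only if $v$ is a childless
terminal, when it equals $-1$. Therefore
\[
2|X|-|U|\;\le\;\sum_{v\in V(T)}\bigl(c(v)-1\bigr)\;=\;|E(T)|-|V(T)|\;\le\;0 .
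\]

\medskip\noindent
\textbf{Property~\ref{prop:forest}.}
Let $C$ be a component of $G-X$ that contains a terminal. Consider the first round
that visits a vertex of $C$, and let $r$ be the vertex at which it starts.

\emph{This round visits all of $C$.} Suppose that it visits $v\in V(C)$. Since
$v\notin X$, the condition $c(v)<3$ in line~\ref{line:test} always holds, so every
neighbor of $v$ has been visited when $\DFS(v)$ returns. No earlier round entered
$C$, so the neighbors of $v$ in $C$ are visited in this round. As $C$ is connected,
the assertion follows.

\emph{Every terminal $u$ visited in this round is connected to $r$ in $T$.} Let
$r=v_0,v_1,\dots,v_k=u$ be the chain of calls that reaches $u$. The terminal $v_k$
is in $T$ from the start. If $i\ge1$ and $v_i$ is in $T$ when $\DFS(v_i)$ returns,
then line~\ref{line:add} immediately puts $v_{i-1}$ and $\{v_{i-1},v_i\}$ in $T$.
Applying this for $i=k,\dots,1$ shows that $T$ contains the whole chain.

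Hence the tree of $T$ containing $r$ contains $U\cap V(C)$.

\subsection{Running Time}

For each vertex we store its counter and two bits, which say whether it is visited
and whether it is in $T$. Each adjacency list is scanned at most once, at constant
cost per entry, so the total time is $O(m+n)$. This proves
Theorem~\ref{thm:decomp}. \qed

\section{Low-Degree Hierarchy}\label{sec:hierarchy}

The oracle uses the decomposition through the following structure, which
originates in \cite{DP20}. We state \cite[Definition~5.1]{LS22} in the form used
in \cite{BFSW26}.

\begin{definition}[Low-Degree Hierarchy]
A \emph{$(p,\Delta)$-low-degree hierarchy} of a connected graph $G$ is a sequence
$(\calC_i,\calT_i)_{i=1}^p$ with three properties.
\begin{itemize}
\item[(1)] Each $\calC_i$ is a family of disjoint connected induced subgraphs of
$G$ with no edges between them, and $\calC_p=\{G\}$.
\item[(2)] For $i<p$, each member of $\calC_i$ is contained in a member of
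$\calC_{i+1}$, of which it is called a child.
\item[(3)] Each $\calT_i\subseteq G$ is a forest of maximum degree at most
$\Delta$. For each $\gamma\in\calC_i$, the vertices of $\gamma$ that belong to no
child of $\gamma$ all lie in the same tree of $\calT_i$.
\end{itemize}
\end{definition}

\begin{corollary}\label{cor:hierarchy}
An $(O(\log n),4)$-low-degree hierarchy of a connected graph can be computed
deterministically in $O(m\log n)$ time.
\end{corollary}

\paragraph{Construction.}
Starting from $X_1=V$, compute $(X_{i+1},\calT_i)=\CTP(G,X_i)$ for $i=1,2,\dots$,
and stop at the first index $p$ with $X_{p+1}=\emptyset$. Put
$X_{>i}=X_{i+1}\cup\dots\cup X_{p+1}$, and let $\calC_i$ consist of the components
of $G-X_{>i}$.

\paragraph{Analysis.}
Since $|X_{i+1}|\le|X_i|/2$, there are $p\le1+\log_2 n$ levels, and each costs
$O(m)$ time. The sets $X_{>i}$ shrink as $i$ grows and $X_{>p}=\emptyset$, which
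gives (1) and (2). For (3), let $v$ be a vertex of $\gamma\in\calC_i$ that is in no
child of $\gamma$. Then $v\in X_i$: this is trivial for $i=1$, and otherwise
$v\in X_{>i-1}\setminus X_{>i}$. Moreover, $\gamma$ is connected and avoids
$X_{i+1}$, so it lies in one component $C$ of $G-X_{i+1}$. All such vertices $v$
thus belong to $X_i\cap V(C)$, which lies in one tree of $\calT_i$ by
Theorem~\ref{thm:decomp}. \qed

\section{Connectivity Oracles under Vertex Failures}\label{sec:oracle}

Long and Saranurak turn any low-degree hierarchy into an oracle. The following
statement collects Lemma~6.14, Theorem~7.2, and Section~7.3 of the arXiv version
of their paper, as they are applied in \cite[Section~4.1]{BFSW26}.

\begin{theorem}[\cite{LS22}]\label{thm:LS}
From a connected graph $G$, a $(p,\Delta)$-low-degree hierarchy of $G$, and a bound
$d_\star$, one can build a deterministic $d_\star$-vertex-failure connectivity
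oracle in $O(d_\star pm\log^2 n)$ time. It has space $O(pm\log^2 n)$, query time
$O(d)$, and update time
\[
O\bigl(\Delta^2p^2d^2\log n+\Delta p^2d^2\log^4(\Delta pd)\log n\bigr).
\]
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:oracle}]
The components of $G$ can be handled separately, so assume that $G$ is connected.
Apply Theorem~\ref{thm:LS} to the hierarchy of Corollary~\ref{cor:hierarchy}.
Substituting $p=O(\log n)$ and $\Delta=4$ gives all four bounds.
\end{proof}

\begin{thebibliography}{BFSW26}

\bibitem[BFSW26]{BFSW26}
Sayan Bhattacharya, Ermiya Farokhnejad, Thatchaphol Saranurak, and Haoze Wang.
Connectivity oracles under vertex failures via a simple and fast low-degree Steiner
forest decomposition. arXiv:2609.02388, 2026.

\bibitem[DP20]{DP20}
Ran Duan and Seth Pettie.
Connectivity oracles for graphs subject to vertex failures.
\emph{SIAM Journal on Computing}, 49(6), 2020. arXiv:1607.06865.

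\bibitem[FK21]{FK21}
Limor Friedman and Michael Krivelevich.
Cycle lengths in expanding graphs.
\emph{Combinatorica}, 41, 2021. arXiv:1912.11011.

\bibitem[FR94]{FR94}
Martin F\"urer and Balaji Raghavachari.
Approximating the minimum-degree Steiner tree to within one of optimal.
\emph{Journal of Algorithms}, 17(3), 1994.

\bibitem[Kri19]{Kri19}
Michael Krivelevich.
Expanders -- how to find them, and what to find in them.
In \emph{Surveys in Combinatorics}, 2019. arXiv:1812.11562.

\bibitem[LS22]{LS22}
Yaowei Long and Thatchaphol Saranurak.
Near-optimal deterministic vertex-failure connectivity oracles.
In \emph{FOCS}, 2022. arXiv:2205.03930.

\bibitem[LW24]{LW24}
Yaowei Long and Yunfan Wang.
Better decremental and fully dynamic sensitivity oracles for subgraph connectivity.
In \emph{ICALP}, 2024.

\end{thebibliography}
\end{document}
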